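\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}

\title[The Qin--Wang manifolds are non-K\"ahler]{A Short Proof that the Qin--Wang Calabi--Yau Manifolds are Non-K\"ahler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qin and Wang constructed closed $6$-manifolds $M(A)$ that are Calabi--Yau both as complex and as symplectic manifolds. These pass the usual topological tests for K\"ahlerness, yet no product $M(A)\times Y$ has the homotopy type of a compact K\"ahler manifold. We give a short proof of their theorem. The structure theorem for cohomology jump loci is replaced by the Hodge--Riemann relations in degree two and the fact that every linear permutation of $\F_2^4$ is even. Formality is proved by writing down two quasi-isomorphisms. The argument shows more: the real cohomology ring of $M(A)\times Y$ is already non-K\"ahler.
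\end{abstract}

\maketitle

\section{Introduction}

A closed manifold can carry a complex structure and a symplectic structure without carrying any K\"ahler structure. Beginning with Thurston's example \cite{Th}, this has usually been detected by the failure of one of four properties of compact K\"ahler manifolds:
\begin{enumerate}
\item[(a)] the fundamental group is a K\"ahler group;
\item[(b)] the Betti numbers of odd degree are even;
\item[(c)] some class of degree two has the hard Lefschetz property;
\item[(d)] the real homotopy type is formal \cite{DGMS}.
\end{enumerate}
Qin and Wang found Calabi--Yau examples that have all four properties. A matrix $A\in\SL(2,\Z[i])$ induces an automorphism $A_K$ of a Kummer surface $K$, and their manifold $M(A)$ is the product of a circle with the mapping torus of $A_K$. The purpose of this paper is to give an elementary proof of their main theorem.

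\begin{theorem}[{Qin--Wang \cite[Theorem 1.1]{QW}}]\label{main}
Let $A\in\SL(2,\Z[i])$ with $|\tr A|>2$. The closed smooth $6$-manifold $M=M(A)$ has the following properties.
\begin{enumerate}
\item It carries a complex structure and a symplectic form $\omega$.
\item The canonical bundle of the complex structure is holomorphically trivial.
\item The class $c_1(M,\omega)$ vanishes in $H^2(M;\Z)$.
\item $\pi_1(M)\cong\Z^2$, which is a K\"ahler group.
\item The Betti numbers $b_1,b_3,b_5$ are even.
\item Multiplication by $[\omega]^j$ maps $H^{3-j}(M;\R)$ isomorphically onto $H^{3+j}(M;\R)$ for every $j\ge0$.
\item $M$ is formal over $\R$.
\item There is no topological space $Y$ for which $M\times Y$ has the homotopy type of a compact K\"ahler manifold.
\end{enumerate}
\end{theorem}

The substantial assertions are (7) and (8). In \cite{QW}, assertion (7) is obtained from a minimal model and the Fern\'andez--Mu\~noz theorem on $s$-formality \cite{FM}. Assertion (8) is obtained from Wang's theorem that the cohomology jump loci of a compact K\"ahler manifold are unions of torsion translates of subtori \cite{W}. The later monodromy theorem of Budur, Liu and Wang \cite{BLW} also gives (8), but it rests on the same result. We use neither minimal models nor local systems, and we obtain a stronger conclusion than (8).

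\begin{theorem}\label{ring}
Let $A$ be as above and let $Y$ be a path-connected space. Then $H^*(M(A)\times Y;\R)$ is not isomorphic, as a graded algebra, to the real cohomology of a compact K\"ahler manifold.
\end{theorem}

The obstruction is the following extension of the classical fact that $b_2^+$ of a K\"ahler surface is odd.

\begin{theorem}\label{obstruction}
Let $C=C^0\oplus C^2\oplus C^4$ be a commutative graded real algebra with $C^0=\R$ and $C^4\cong\R$. Suppose that the product on $C^2$ is a nondegenerate form whose positive and negative indices are both even. Then $C\otimes B$ is not the real cohomology algebra of a connected compact K\"ahler manifold, for any graded commutative real algebra $B=\bigoplus_{j\ge0}B^j$.
\end{theorem}

The new observation is that this applies to $M(A)$. Its cohomology algebra is $H^*(S^1\times S^1)\otimes C$, where $C$ is the $A_K$-invariant part of $H^*(K)$. The form on $C^2$ has positive index $2$. Its negative index has the parity of the number of cycles of $A$ on the sixteen $2$-torsion points of a complex torus, and this number is even.

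The closest earlier work on Theorem \ref{obstruction} is Voisin's. She proved that a polarized Hodge structure on a tensor product of cohomology algebras is induced from the factors, provided that one factor vanishes in degree one \cite[Theorem 2.1]{V}. Theorem \ref{obstruction} can be deduced from this, but we prove it directly. Our use of nilpotence to separate the two factors is an infinitesimal version of her argument, which relies on a lemma of Deligne. Our proof of formality follows an idea used by Fiorenza, Kawai, L\^e and Schwachh\"ofer \cite{FKLS} to recover Miller's theorem \cite{Mi}: pass to a small subalgebra of forms and then apply Poincar\'e duality. The construction of $M(A)$ and the arguments for (1)--(4) are those of \cite{QW}, and similar complex manifolds appear in \cite{Ma}. No result of the papers just mentioned is assumed below.

Section \ref{kummer} computes the signature of $C^2$. Section \ref{mainsec} proves Theorems \ref{main} and \ref{ring}, using two statements whose proofs follow it: a formality criterion in Section \ref{formality}, and Theorem \ref{obstruction} in Section \ref{hodge}. Spaces are nonempty, and cohomology is singular with real coefficients unless indicated otherwise.

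\section{Kummer Surfaces}\label{kummer}

Let $T=\C^2/\Z[i]^2$, and let $T[2]\cong\F_2^4$ be its $2$-torsion subgroup. Let $\tilde T$ be the blowup of $T$ at the sixteen points of $T[2]$. The involution $-1$ lifts to an involution $\iota$ of $\tilde T$. The Kummer surface is $K=\tilde T/\iota$, or equivalently the minimal resolution of $T/{\pm1}$.

We use the standard facts that $K$ is a simply connected compact complex surface and that $dz_1\wedge dz_2$ induces a nowhere vanishing holomorphic $2$-form $\varpi$ on it \cite[Chapters V and VIII]{BHPV}. In particular $H^1(K)=H^3(K)=0$.

Fix $A\in\SL(2,\Z[i])$ with $|\tr A|>2$. Its eigenvalues $\lambda,\lambda^{-1}$ do not lie on the unit circle, and we take $|\lambda|>1$. The matrix $A$ acts on $T$, preserves $T[2]$ and commutes with $-1$. It therefore acts on $\tilde T$ and induces an automorphism $A_K$ of $K$. Since $\det A=1$, we have $A_K^*\varpi=\varpi$.

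The blowup formula gives an orthogonal decomposition
\begin{equation}\label{decomp}
H^2(\tilde T)=H^2(T)\oplus\bigoplus_{w\in T[2]}\R e_w,\qquad e_w^2=-1,
\end{equation}
where $e_w$ is the class of the exceptional curve over $w$. The involution $\iota$ acts trivially on each summand. The real cohomology of a finite quotient is the invariant cohomology, so pullback identifies $H^2(K)$ with \eqref{decomp}. This identification commutes with $A$ and multiplies the intersection form by $2$.

\begin{prop}\label{signature}
On $V=\ker(A_K^*-\Id)\subset H^2(K)$ the intersection form is nondegenerate, with positive index $2$ and even negative index.
\end{prop}

\begin{proof}
The action of $A$ preserves $H^2(T)$ and permutes the $e_w$, so we can treat the two parts of \eqref{decomp} separately.

Choose linear coordinates $u,v$ on $\C^2$ with $A^*u=\lambda u$ and $A^*v=\lambda^{-1}v$. Then $H^2(T;\C)$ has the following basis of eigenvectors, with the eigenvalues shown below them:
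\[
\begin{array}{cccccc}
du\wedge dv & d\bar u\wedge d\bar v & du\wedge d\bar v & d\bar u\wedge dv & du\wedge d\bar u & dv\wedge d\bar v\\[2pt]
1 & 1 & \lambda/\bar\lambda & \bar\lambda/\lambda & |\lambda|^2 & |\lambda|^{-2}.
\end{array}
\]
The real and imaginary parts of $du\wedge dv$ span a positive definite plane $P$. Those of $du\wedge d\bar v$ span a negative definite plane $Q$, orthogonal to $P$. The fixed subspace of $H^2(T)$ is $P\oplus Q$ if $\lambda$ is real, and $P$ otherwise. Its signature is thus $(2,2)$ or $(2,0)$.

The fixed subspace of $\bigoplus_w\R e_w$ is negative definite, and its dimension is the number $c$ of cycles of $A$ on $T[2]$, fixed points included. The group $\GL(4,\F_2)$ is generated by elementary transvections. Each of these fixes eight points of $\F_2^4$ and exchanges the other eight in four pairs, so it is an even permutation. Hence $A$ acts on $T[2]$ by an even permutation. The sign of this permutation is $(-1)^{16-c}$, so $c$ is even.
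\end{proof}

\section{The Main Theorem}\label{mainsec}

Let $N$ be the quotient of $\R\times K$ by the group generated by $(t,x)\mapsto(t+1,A_K(x))$, and put
\[
M=M(A)=S^1\times N,\qquad S^1=\R/\Z.
\]
Write $s$ for the coordinate on the first factor. Then $(s,t)$ makes $M$ a bundle over $S^1\times S^1$ with fiber $K$, so $M$ is a closed $6$-manifold. Put $\sigma=[ds]$ and $\tau=[dt]$. Let
\[
C=H^0(K)\oplus V\oplus H^4(K)
\]
be the subalgebra of $H^*(K)$ fixed by $A_K^*$. We write $\bigwedge(\cdot)$ for the exterior algebra on the indicated generators of degree one.

\begin{lemma}\label{cohomology}
As graded algebras, $H^*(N)\cong\bigwedge(\tau)\otimes C$ and $H^*(M)\cong\bigwedge(\sigma,\tau)\otimes C$.
\end{lemma}

\begin{proof}
The Wang sequence of $N\to S^1$ contains
\[
0=H^{2j-1}(K)\longrightarrow H^{2j}(N)\longrightarrow H^{2j}(K)\xrightarrow{A_K^*-\Id}H^{2j}(K).
\]
Restriction to a fiber therefore identifies the algebra $H^{\mathrm{even}}(N)$ with $C$. For $x,y\in C$ of complementary degrees, $\int_N\tau xy=\int_K xy$. This pairing is nondegenerate by Proposition \ref{signature}, so multiplication by $\tau$ is injective from $H^{\mathrm{even}}(N)$ to $H^{\mathrm{odd}}(N)$. As $\dim N=5$, Poincar\'e duality shows that these two spaces have the same dimension. This proves the first isomorphism, and the K\"unneth formula gives the second.
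\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{ring}]
(1), (2). Give $S^1\times\R\times K$ the product complex structure, with $z=s+it$ as a local coordinate on $S^1\times\R$. The deck transformations are holomorphic and preserve the forms
\[
dz\wedge\varpi\qquad\text{and}\qquad\omega=ds\wedge dt+\re\varpi .
\]
On $M$, the first trivializes the canonical bundle holomorphically. The second is symplectic, because it is closed and $(\re\varpi)^2=\frac12\varpi\wedge\bar\varpi$ is a volume form on $K$.

(3). The symplectic bundle $(TM,\omega)$ is the sum of the trivial bundle spanned by $\partial_s,\partial_t$ and the vertical bundle with the form $\re\varpi$. The complex vertical frames $(v_1,v_2)$ with $\varpi(v_1,v_2)=1$ reduce its structure group to $\SL(2,\C)$. This group is connected and simply connected, so $H^2(B\SL(2,\C);\Z)=0$. Hence $c_1(M,\omega)=0$.

(4). Since $K$ is simply connected, $\pi_1(M)\cong\pi_1(S^1\times S^1)=\Z^2$, the fundamental group of an elliptic curve.

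(5). Lemma \ref{cohomology} gives $b_1=b_5=2$ and $b_3=2\dim V$.

(6). We have $[\omega]=\sigma\tau+\theta$, where $\theta=[\re\varpi]\in V$ and $\theta^2\ne0$. By Poincar\'e duality it suffices to check injectivity for $j=1,2,3$, which we do in $\bigwedge(\sigma,\tau)\otimes C$. First, $[\omega]^3=3\sigma\tau\theta^2\neq0$. Next, $[\omega]^2x=x\theta^2\ne0$ for every nonzero $x\in H^1(M)=\langle\sigma,\tau\rangle$. Finally, for $a\in\R$ and $v\in V$,
\[
[\omega](a\sigma\tau+v)=\sigma\tau(a\theta+v)+\theta v .
\]
If this vanishes, then $v=-a\theta$ and $a\theta^2=0$, so $a=0$ and $v=0$.

(7). By Lemma \ref{cohomology}, the manifold $N$ satisfies the hypotheses of Proposition \ref{formal} below. Hence $M=S^1\times N$ is formal.

(8) and Theorem \ref{ring}. Let $Y$ be path-connected. Since $H_*(M)$ is finite dimensional, the K\"unneth formula applies and gives
\[
H^*(M\times Y)\cong C\otimes B,\qquad B=\textstyle\bigwedge(\sigma,\tau)\otimes H^*(Y).
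\]
A manifold with this cohomology is connected, so Theorem \ref{ring} follows from Proposition \ref{signature} and Theorem \ref{obstruction}. For arbitrary $Y$, a homotopy equivalence from $M\times Y$ to a compact K\"ahler manifold restricts to one on each path component. So (8) follows from Theorem \ref{ring}.
\end{proof}

\begin{rmk}
Qin and Wang also show, again with jump loci, that the homotopy type of $M(A)$ determines $|\lambda|$ \cite[Theorem 1.2]{QW}. This can be read off from the universal cover $\R^2\times K$. The deck group acts on its second cohomology through the powers of $A_K^*$. By the proof of Proposition \ref{signature}, the spectral radii of these operators form the set $\{|\lambda|^{2k}\mid k\ge0\}$. This set is a homotopy invariant, and its least element greater than $1$ is $|\lambda|^2$.
\end{rmk}

\section{Formality}\label{formality}

A manifold $X$ is formal if its de Rham algebra $\Omega X$ is connected to $(H^*(X),0)$ by quasi-isomorphisms of commutative differential graded algebras. This is equivalent to the definition by minimal models in \cite{DGMS} and \cite{QW}.

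\begin{prop}\label{formal}
Let $N$ be a closed connected oriented $5$-manifold. Suppose that $H^1(N)=\R\tau$ with $\tau\neq0$, and that multiplication by $\tau$ is injective on $H^2(N)$. Then $N$ and $S^1\times N$ are formal.
\end{prop}

\begin{proof}
Write $\Omega=\Omega N$. Choose a closed $1$-form $\alpha$ representing $\tau$, and a space $\cS^2$ of closed $2$-forms that maps isomorphically onto $H^2(N)$. By hypothesis, $\alpha\wedge\cS^2$ contains no nonzero exact form. We may therefore choose a subspace $\cS^3\supset\alpha\wedge\cS^2$ with $\Omega^3=\cS^3\oplus d\Omega^2$. Set
\[
\cS=\R\oplus\R\alpha\oplus\cS^2\oplus\cS^3\oplus\Omega^4\oplus\Omega^5 .
\]
This is a differential graded subalgebra of $\Omega$, since $\alpha\wedge\alpha=0$ and $\alpha\wedge\cS^2\subset\cS^3$. Its differential vanishes in degrees $\le2$, the closed forms in $\cS^3$ map bijectively onto $H^3(N)$, and $d\cS^3=d\Omega^3$. So the inclusion $\cS\to\Omega$ is a quasi-isomorphism.

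Define a linear map $\psi\colon\cS\to H^*(N)$ as follows. If $\deg x\le2$, put $\psi(x)=[x]$. If $\deg x=j\ge3$, let $\psi(x)\in H^j(N)$ be the class determined by
\begin{equation}\label{psi}
\int_N\psi(x)\,[y]=\int_N x\wedge y\qquad\text{for all }y\in\cS^{5-j}.
\end{equation}
This class exists and is unique by Poincar\'e duality, because $\cS^{5-j}\cong H^{5-j}(N)$. For every closed $x$ we have $\psi(x)=[x]$. Thus $\psi d=0$, and $\psi$ induces an isomorphism on cohomology.

It remains to check that $\psi(x\wedge x')=\psi(x)\psi(x')$ for homogeneous $x,x'$. If both have degree $\le2$, this holds because both are closed. If their degrees add up to more than $5$, both sides vanish. Otherwise we may assume $\deg x\ge3$ and $\deg x'\le2$. For any $y\in\cS$ of degree $5-\deg x-\deg x'$, the form $x'\wedge y$ lies in $\cS^{5-\deg x}$. Applying \eqref{psi} twice gives
\[
\int_N\psi(x\wedge x')\,[y]=\int_N x\wedge x'\wedge y=\int_N\psi(x)\,[x'\wedge y]=\int_N\psi(x)\psi(x')\,[y],
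\]
as required. Hence $\Omega N\leftarrow\cS\to H^*(N)$ are quasi-isomorphisms of algebras. By the K\"unneth formula, so are
\[
\Omega(S^1\times N)\longleftarrow\textstyle\bigwedge(ds)\otimes\cS\longrightarrow H^*(S^1\times N).\qedhere
\]
\end{proof}

\section{The Hodge--Riemann Relations}\label{hodge}

Let $X$ be a connected compact K\"ahler manifold of complex dimension $n\ge2$, with K\"ahler class $\kappa$. We need two classical facts \cite[Sections 6.1 and 6.3]{Vbook}.
\begin{enumerate}
\item[(H1)] The Hodge decomposition $H^*(X;\C)=\bigoplus H^{p,q}$ is compatible with products and satisfies $\overline{H^{p,q}}=H^{q,p}$. Moreover $\kappa\in H^{1,1}$ and $\int_X\kappa^n>0$.
\item[(H2)] The form $x\mapsto\int_X x^2\kappa^{n-2}$ is positive definite on the real classes in $H^{2,0}\oplus H^{0,2}$. It is negative definite on the real classes $x\in H^{1,1}$ with $x\kappa^{n-1}=0$.
\end{enumerate}
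Let $D$ be the operator that multiplies $H^{p,q}$ by $i(p-q)$. By (H1), it is a degree-preserving derivation of the real algebra $H^*(X)$, and $D\kappa=0$.

\begin{proof}[Proof of Theorem \ref{obstruction}]
Suppose that $H^*(X)=C\otimes B$. Then $B^0=\R$, and the top degree of $B$ is $2m$, where $m=n-2$. Since $C^1=0$, we have $H^2(X)=C^2\oplus B^2$. Write
\[
\kappa=\xi+\eta,\qquad \xi\in C^2,\quad\eta\in B^2 .
\]
For degree reasons $\xi^3=0$ and $\eta^{m+1}=0$, so $\kappa^n=\binom n2\xi^2\eta^m$. In particular $\xi^2\ne0$ and $\eta^m\ne0$. The quadratic form
\[
q(v)=\int_X v^2\eta^m,\qquad v\in C^2,
\]
satisfies $q(\xi)>0$. It is a nonzero multiple of the given form on $C^2$, so its positive index is even, whatever the sign of the multiple. Let $W$ be the orthogonal complement of $\xi$ in $C^2$. Then \emph{the positive index of $q|_W$ is odd}. We will show that it is also even.

First we claim that $D\xi=0$. Write $D\xi=v+b$ with $v\in C^2$ and $b\in B^2$. From
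\[
0=D(\xi^3)=3\,\xi^2\otimes b
\]
we get $b=0$. Then $D\eta=-D\xi=-v$, and from
\[
0=D(\eta^{m+1})=-(m+1)\,v\otimes\eta^m
\]
we get $v=0$. This proves the claim.

For any $v\in C^2$ and $b\in B^2$ we have $\xi(v+b)=\xi v\otimes1+\xi\otimes b$. Therefore $W$ is the kernel of multiplication by $\xi$ on $H^2(X)$, and by the claim it is preserved by $D$. The eigenvalues of $D$ on $H^{2,0},H^{1,1},H^{0,2}$ are distinct, so $W=W_+\oplus W_-$, where
\[
W_+=W\cap(H^{2,0}\oplus H^{0,2}),\qquad W_-=W\cap H^{1,1}.
\]
On $W_+$ we have $D^2=-4$, so $\dim W_+$ is even.

Finally, every $w\in W$ satisfies $w\xi=0$, and hence $w\kappa^j=w\eta^j$ for all $j$. Thus
\[
w\kappa^{n-1}=w\eta^{m+1}=0\qquad\text{and}\qquad q(w)=\int_X w^2\kappa^{n-2}.
\]
By (H2), $q$ is positive definite on $W_+$ and negative definite on $W_-$. The positive index of $q|_W$ is therefore $\dim W_+$, which is even. This is a contradiction.
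\end{proof}

\begin{rmk}
Both indices matter, because a graded algebra has no preferred orientation. A form of signature $(2,1)$, for instance, gives the cohomology algebra of the projective plane blown up at two points. This is why the cycle count in Proposition \ref{signature} is needed. It also makes our argument more special than the monodromy theorem \cite[Theorem 1.3]{QW}, which concerns general bundles over the circle and which we do not reprove.
\end{rmk}

We close with the question raised at the end of \cite{QW}: can a closed $6$-manifold satisfy all the conclusions of Theorem \ref{main} and still have the real homotopy type of a compact K\"ahler manifold? Theorem \ref{ring} shows that none of the manifolds $M(A)$ does. We do not settle the general question here.

\end{document}
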